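\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\modu}{mod}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vw}{\vec{\omega}}
\newcommand{\wo}[1]{\mathsf{#1}}

\newcommand{\wheel}[5]{%
\begin{tikzpicture}[>=stealth,baseline=0pt,
  v/.style={circle,fill,inner sep=1.1pt,outer sep=1pt}]
  \node[v] (h) at (0,0) {};
  \foreach \i in {0,...,#1} {\node[v] (r\i) at ({90-360*\i/#1}:0.9) {};}
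  \foreach \i/\j in {#2} {\draw[->,thick] (r\i)--(r\j);}
  \foreach \i in {#3} {\draw[->] (h)--(r\i);}
  \foreach \i in {#4} {\draw[->] (r\i)--(h);}
  \foreach \i/\j in {#5} {\node[v] (e) at ({90-180*(\i+\j)/#1}:1.4) {};
    \draw[->] (r\j)--(e); \draw[->] (e)--(r\i);}
\end{tikzpicture}}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[2-representation-finite derived-canonical algebras]
{2-representation-finite derived-canonical algebras via line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jasso's classification of the
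2-representation-finite algebras which are derived equivalent to a
weighted projective line. A pigeonhole argument shows that the
underlying $\tau^2$-stable tilting sheaf may be assumed to consist of
line bundles and simple sheaves. Such a sheaf is encoded by a word of
at most four letters, from which its quiver with potential can be read
off. The argument treats all weight types together and works in every
characteristic. It also yields the classifications of the
$\tau^2$-stable tilting complexes and of the selfinjective
cluster-tilted algebras of canonical type.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, $\XX$ a weighted projective
line over $K$ in the sense of \cite{GL87}, and $\tau$ the
Auslander--Reiten translation of $\Db(\coh\XX)$. In \cite{Jas}, Jasso
determined
\begin{enumerate}
\item the 2-representation-finite algebras derived equivalent to
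  $\coh\XX$,
\item the tilting complexes $T$ which are \emph{$\tau^2$-stable}, that
  is, satisfy $\tau^2T\cong T$,
\item the selfinjective cluster-tilted algebras of canonical type.
\end{enumerate}
The first classification is the main theorem of that article. Our
purpose is to give it a simpler proof, from which the other two
follow at once.

A finite dimensional algebra is \emph{2-representation-finite} if it
has global dimension at most 2 and admits a 2-cluster-tilting module.
(Unless it is semisimple, its global dimension is then exactly 2.) It
is \emph{derived-canonical} if it is the endomorphism algebra of a
tilting complex over some weighted projective line. The parallel
problem for algebras derived equivalent to a hereditary algebra was
solved by Iyama and Oppermann \cite{IO}, building on work of Ringel
\cite{Rin08}.

In \cite{Jas} the answer is a collection of drawings. We state it by
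a rule, which starts from the ten words in Table \ref{tab:words}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\hline\noalign{\smallskip}
type of $\XX$ & $(a,b)$ & $s$ & $m$ & words $w$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$(2,2,2,2;\lambda)$ & $(2,2)$ & 2 & 1 &
  $\wo{xxyy},\ \wo{xyxy},\ \wo{Xyy},\ \wo{XY}$\\
$(2,4,4)$ & $(4,4)$ & 1 & 2 &
  $\wo{xxyy},\ \wo{xyxy},\ \wo{Xyy},\ \wo{XY}$\\
$(2,3,6)$ & $(3,6)$ & 1 & 3 & $\wo{xyy},\ \wo{xY}$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
\end{tabular}
\caption{The weights of $\XX$ are $a$, $b$ and $s$ copies of 2. The
parameter $\lambda$ ranges over $K\setminus\{0,1\}$.}
\label{tab:words}
\end{table}

\begin{definition}\label{def:wheel}
Fix a row of Table \ref{tab:words} and a word $w$ in it. The quiver
$Q_w$ consists of three parts.
\begin{enumerate}
\item The \emph{rim}. Write $w^m$ clockwise around a circle. Replace
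  each letter $\wo{x}$ or $\wo{X}$ by a clockwise arrow, and each
  letter $\wo{y}$ or $\wo{Y}$ by a counter-clockwise arrow. A
  \emph{run} is a path in the rim from one of its sources to one of
  its sinks.
\item The \emph{hubs}. These are $s$ further vertices. Each hub
  receives an arrow from every sink of the rim and sends an arrow to
  every source of the rim. We call these arrows \emph{spokes}. A run
  $\rho$ and two spokes at the $k$-th hub form a cycle $c_{k,\rho}$.
\item The \emph{ears}. For each rim arrow $\alpha\colon u\to v$ given
  by a capital letter, add a vertex $t$ and arrows $v\to t\to u$.
  Together with $\alpha$ they form a cycle $c_\alpha$.
\end{enumerate}
The potential on $Q_w$ is
\[
W_w:=\sum_\alpha c_\alpha+\sum_{k=1}^s\sum_\rho
\varepsilon_{k,\rho}\,c_{k,\rho}.
\]
Here $\varepsilon_{k,\rho}$ is $1$ for clockwise runs and $-1$ for
counter-clockwise runs, with one exception: if $s=2$, then
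$\varepsilon_{2,\rho}=-\lambda$ for the run $\rho$ containing the last
letter of $w$.
\end{definition}

The six quivers with one hub are shown in Figure \ref{fig:wheels}. A
\emph{cut} is a set $C$ of arrows containing exactly one arrow from
each of the cycles $c_\alpha$ and $c_{k,\rho}$. We write
$\Jac(Q_w,W_w)_C$ for the algebra given by the quiver
$Q_w\setminus C$ and the relations $\partial_\gamma W_w=0$ for
$\gamma\in C$.

\begin{figure}[ht]
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\wheel{8}{0/1,1/2,3/2,4/3,4/5,5/6,7/6,8/7}{0,4}{2,6}{} &
\wheel{8}{0/1,2/1,2/3,4/3,4/5,6/5,6/7,8/7}{0,2,4,6}{1,3,5,7}{} &
\wheel{6}{0/1,2/1,3/2,3/4,5/4,6/5}{0,3}{1,4}{0/1,3/4}\\
$(\wo{xxyy})^2$ & $(\wo{xyxy})^2$ & $(\wo{Xyy})^2$\\[2ex]
\wheel{4}{0/1,2/1,2/3,4/3}{0,2}{1,3}{0/1,2/1,2/3,4/3} &
\wheel{9}{0/1,2/1,3/2,3/4,5/4,6/5,6/7,8/7,9/8}{0,3,6}{1,4,7}{} &
\wheel{6}{0/1,2/1,2/3,4/3,4/5,6/5}{0,2,4}{1,3,5}{2/1,4/3,6/5}\\
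$(\wo{XY})^2$ & $(\wo{xyy})^3$ & $(\wo{xY})^3$
\end{tabular}
\caption{The quivers $Q_w$ of types $(2,4,4)$ and $(2,3,6)$, labelled
by $w^m$. The rim is drawn thick. The cycles of $W_w$ are the bounded
faces.}
\label{fig:wheels}
\end{figure}

\begin{theorem}[{\cite[Thm.~1.1]{Jas}}; see Theorem \ref{thm:main}]
\label{intro:main}
A basic algebra is 2-representation-finite and derived-canonical if
and only if it is isomorphic to $\Jac(Q_w,W_w)_C$ for one of the ten
words $w$ of Table \ref{tab:words} and some cut $C$. The weighted
projective line then has the type of the row containing $w$, which is
$(2,2,2,2;\lambda)$, $(2,4,4)$ or $(2,3,6)$.
\end{theorem}

Remark \ref{rem:count} explains how to write out the list. It has 67
isomorphism classes of type $(2,4,4)$ and 45 of type $(2,3,6)$. We
prove its completeness directly, and have not collated it entry by
entry with the drawings in \cite{Jas}.

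Let $\sigma$ be the automorphism of $Q_w$ which fixes the hubs and
rotates the rim by one copy of $w$.

\begin{theorem}[{\cite[Thms.~1.2 and 1.3]{Jas}}; see Theorems
\ref{thm:stable} and \ref{thm:cluster}]
A basic tilting complex over a weighted projective line is
$\tau^2$-stable if and only if its endomorphism algebra is isomorphic
to some $\Jac(Q_w,W_w)_C$ with $\sigma C=C$. The basic selfinjective
cluster-tilted algebras of canonical type are the Jacobian algebras
$\Jac(Q_w,W_w)$.
\end{theorem}

The proof in \cite{Jas} rests on an argument of Lenzing. One makes an
arbitrary summand of a $\tau^2$-stable tilting sheaf torsion by an
autoequivalence, and passes to the category perpendicular to the
torsion part, as in \cite{LM96}. For the types $(2,4,4)$ and $(2,3,6)$
this produces eight cases, among them $\tilde D_4$, $\tilde D_6$ and
$\tilde E_6$. Candidates are taken from the Happel--Vossieck list and
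tested one at a time, and the resulting list is closed under
2-APR-tilting. For type $(2,2,2,2;\lambda)$ a separate classification
is quoted, for which see \cite{Sko,Mel,CLLR}. More recently, Chen,
Chen and Ruan \cite{CCR} used equivariantization, for groups of order
invertible in $K$, to translate the first two types into a problem on
stable tilting complexes of type $(2,2,2,2)$.

We keep Lenzing's strategy, but choose the summand which is made
torsion. In type $(2,4,4)$, the functor $\tau^2$ has order 2 and
permutes 9 summands; in type $(2,3,6)$, it has order 3 and permutes
10. Either way it fixes one of them. In type $(2,2,2,2)$, two of the
six summands have the same slope, because $\mathbb{F}_3^2$ contains
only four lines. If these are the summands made torsion, then the
perpendicular category has only two weights, so its indecomposable
bundles are line bundles. What remains is a computation with monomials
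in two variables. It uses no list of algebras, no test of
selfinjectivity and no mutation.

Several ingredients come from elsewhere. Lemma \ref{lem:torsion} and
the reduction to sheaves have counterparts in \cite{Jas}; we include
proofs. The reduction modulo 3 is Agol's device for counting slopes on
a torus \cite[Lemma~8.2]{Ago}. Our lattice paths are a form of the
triangulated annuli which describe tilting sheaves for two weights
\cite{CRZ}. The passage between cuts and integer functions on vertices
is the cut-slice correspondence of Herschend and Iyama \cite{HI}. The
quivers with potential are not new, see \cite{HI,Jas}.

Throughout, modules are finite dimensional right modules and
$D=\Hom_K(-,K)$. In the quiver of an endomorphism algebra, arrows
point in the direction of morphisms, and paths are composed like maps.

\section{Preliminaries}

\subsection{Coherent sheaves over a weighted projective line}

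Let $\XX$ have weights $p_1,\dots,p_t$, with least common multiple
$p$. Its coordinate ring $R$ is generated by $x_1,\dots,x_t$ and is
graded by the group
\[
\LL=\langle\vx_1,\dots,\vx_t\mid p_1\vx_1=\dots=p_t\vx_t=:\vec c\,\rangle.
\]
The functor $\tau$ is the twist by $\vw=(t-2)\vec c-\sum_i\vx_i$. We
put $\DD:=\Db(\coh\XX)$. The \emph{slope} of a non-zero sheaf $M$ is
$\deg M/\rk M\in\mathbb{Q}\cup\{\infty\}$, where
$\deg\OO(\vx_i)=p/p_i$. The Euler form is denoted by
$\langle-,-\rangle$. We use the following standard facts.

\begin{theorem}[\cite{GL87,GL91,Len,Mel}]\label{thm:coh}
\leavevmode
\begin{enumerate}
\item\label{it:serre} The category $\coh\XX$ is hereditary and
  $\Ext^1(M,N)\cong D\Hom(N,\tau M)$. Each indecomposable object of
  $\DD$ is a shift of a vector bundle or of a torsion sheaf, and all
  maps from torsion sheaves to bundles vanish. An indecomposable sheaf
  without self-extensions has endomorphism ring $K$.
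\item\label{it:tubes} The torsion sheaves at a point of weight $r$
  form a uniserial category whose $r$ simple objects are permuted
  cyclically by $\tau$. Sheaves at different points have no morphisms
  or extensions between them.
\item\label{it:lines} The line bundles are the $\OO(\vu)$ with
  $\vu\in\LL$, and $\Hom(\OO(\vu),\OO(\vec v))=R_{\vec v-\vu}$. The
  cokernel $S$ of $x_i\colon\OO(\vu-\vx_i)\to\OO(\vu)$ is simple. The
  space $\Hom(\OO(\vec v),S)$ is one-dimensional if $\vx_i$ has the
  same coefficient modulo $p_i$ in $\vu$ and $\vec v$, and is zero
  otherwise.
\item\label{it:count} The group $K_0(\XX)$ has rank
  $2+\sum_i(p_i-1)$. A basic object $T\in\DD$ with $\Hom(T,T[n])=0$
  for all $n\neq0$ is a tilting complex if and only if it has this
  number of indecomposable summands.
\item\label{it:degree} We have
  $\deg\tau M=\deg M+\rk M\cdot\deg\OO(\vw)$. Moreover,
  $\deg\OO(\vw)=0$ if and only if $\XX$ is \emph{tubular}, that is, of
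  type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\item\label{it:perp} If $S$ is a simple sheaf at a point of weight
  greater than 1, then the sheaves $M$ with
  $\Hom(S,M)=0=\Ext^1(S,M)$ form a category equivalent to
  $\coh\XX'$, where $\XX'$ is obtained by lowering this weight by one.
  The equivalence preserves ranks.
\item\label{it:split} If at most two weights exceed 1, then every
  indecomposable vector bundle is a line bundle.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GL87,LM93,Rin84}]\label{thm:tubular}
Let $\XX$ be tubular. Then $\tau^p\cong\mathrm{id}$ and the following
hold.
\begin{enumerate}
\item\label{it:slope} If $M$ and $N$ are indecomposable and $M$ has
  smaller slope than $N$, then $\Hom(N,M)=0$.
\item\label{it:RR} We have $\langle\xi,\xi\rangle\geq0$ for all
  $\xi\in K_0(\XX)$, and the Riemann--Roch formula reads
  $\sum_{j=0}^{p-1}\langle\tau^jM,N\rangle=\rk M\deg N-\deg M\rk N$.
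\item\label{it:move} For each slope there is a triangle
  autoequivalence of $\DD$ which takes all indecomposable sheaves of
  that slope to torsion sheaves.
\end{enumerate}
\end{theorem}

For the types in Table \ref{tab:words} we use the coordinates
\begin{equation}\label{eq:R}
R=K[x,y,z_1,\dots,z_s]/(z_k^2-x^a+\lambda_ky^b\mid 1\leq k\leq s),
\qquad\lambda_1=1,\quad\lambda_2=\lambda.
\end{equation}
In type $(2,2,2,2)$ the four exceptional points may be labelled in any
order, and $\lambda$ is their cross-ratio in that order. The group
$K_0(\XX)$ has rank $a+b+s$, and
\begin{equation}\label{eq:omega}
\vw=\sum_k\vz_k-\vx-\vy,\qquad 2\vw=\frac am\,\vx-\frac bm\,\vy.
\end{equation}
For $v=(i,j)\in\ZZ^2$ we write $\OO(v):=\OO(i\vx+j\vy)$. This sheaf
determines, and is determined by, the class of $v$ modulo $(a,-b)$.
The ring $R$ is free over $K[x,y]$ on the square-free monomials in the
$z_k$. Hence:
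\begin{equation}\label{eq:hom}
\Hom(\OO(u),\OO(v))\text{ has the basis }
\{x^iy^j\mid i,j\geq0,\ (i,j)\equiv v-u\bmod(a,-b)\}.
\end{equation}
In the same way, Serre duality and \eqref{eq:omega} give
\begin{equation}\label{eq:ext}
\Ext^1(\OO(u),\OO(v))\neq0\iff
u-v\equiv(i,j)\bmod(a,-b)\text{ for some }i,j>0.
\end{equation}

\subsection{Quivers with potential and cuts}

Let $W$ be a potential on a finite quiver $Q$, all of whose cycles
have length at least 3. The \emph{Jacobian algebra} $\Jac(Q,W)$ is the
complete path algebra of $Q$ modulo the closed ideal generated by the
cyclic derivatives $\partial_\gamma W$. Every arrow is non-zero in it.

A \emph{cut} is a set $C$ of arrows such that $W$ is homogeneous of
degree 1 for the function $d_C$ which is 1 on $C$ and 0 on the other
arrows. The function $d_C$ grades $\Jac(Q,W)$. The part of degree zero
is denoted by $\Jac(Q,W)_C$; it is presented by $Q\setminus C$ and the
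relations $\partial_\gamma W$ for $\gamma\in C$, see \cite[Sec.~3]{HI}.

\subsection{2-representation-finite algebras}

The Serre functor of $\DD$ is $\nu=\tau[1]$. We put
$F:=\tau^{-1}[1]$, so that
\begin{equation}\label{eq:functors}
\nu\cong F^{-1}[2]\cong\tau^2F.
\end{equation}
Every triangle equivalence commutes with these functors. For
$T\in\DD$, consider the subcategory and the graded algebra
\[
\UU(T):=\add\{F^nT\mid n\in\ZZ\},\qquad
\Pi(T):=\bigoplus_{n\in\ZZ}\Hom(T,F^nT).
\]
If $T$ is a tilting complex with endomorphism algebra $\Lambda$, then
there is an equivalence $\DD\simeq\Db(\modu\Lambda)$ taking $T$ to
$\Lambda$ and $\nu T$ to $D\Lambda$ \cite{Ric}. In particular,
$\Lambda$ has finite global dimension, and $\Lambda$ determines $T$ up
to an autoequivalence of $\DD$. We need two general results on
algebras of global dimension at most 2, which we state in our setting.

\begin{theorem}\label{thm:general}
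Let $T\in\DD$ be a basic tilting complex such that $\Lambda=\End(T)$
has global dimension at most 2.
\begin{enumerate}
\item\label{it:IO} \cite[Thm.~3.1]{IO} The algebra $\Lambda$ is
  2-representation-finite if and only if $\nu\,\UU(T)=\UU(T)$.
\item\label{it:keller} \cite[Prop.~4.7]{Ami}, \cite[Thm.~6.10]{Kel}
  Suppose that $\Pi(T)$ is finite dimensional. Present $\Lambda$ by
  its quiver and a minimal set of relations $r$. Let $Q$ be obtained
  by adding an arrow $r^*$ opposite to each $r$, and put
  $W=\sum_rr^*r$. Then $\Pi(T)\cong\Jac(Q,W)$ as graded algebras,
  compatibly with the vertices, where the grading is given by the cut
  formed by the arrows $r^*$.
\end{enumerate}
\end{theorem}

\section{Proofs of the main results}

We first express the problem in terms of sheaves. For a basic sheaf
$E=\bigoplus_iE_i$ with indecomposable summands $E_i$ and a family of
integers $h=(h_i)$, put
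\[
E^h:=\bigoplus_iF^{h_i}E_i.
\]

\begin{proposition}\label{prop:heights}
An object $T\in\DD$ is a basic tilting complex with
2-representation-finite endomorphism algebra if and only if
$T\cong E^h$ for a basic $\tau^2$-stable tilting sheaf $E$ and a
family $h$ such that
\begin{equation}\label{eq:positive}
\Hom(T,F^nT)=0\quad\text{for all }n<0.
\end{equation}
In this case the summands of $E$ are the indecomposable sheaves in
$\UU(T)$.
\end{proposition}

\begin{proof}
The last claim is clear, since each $F$-orbit of indecomposable
objects contains exactly one sheaf. By \eqref{eq:functors}, Serre
duality takes the form
\begin{equation}\label{eq:dual}
\Hom(T,F^nT[i])\cong D\Hom(T,F^{-n-1}T[2-i]).
\end{equation}

Suppose that $T=\bigoplus_iT_i$ is a basic tilting complex and that
$\Lambda=\End(T)$ is 2-representation-finite. Since $\Lambda$ has
global dimension at most 2, the functor $F^{-1}=\nu[-2]$ preserves the
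complexes of $\Lambda$-modules with cohomology in degrees $\geq2$. It
sends $\Lambda$ to $D\Lambda[-2]$. Hence $\Hom(T,F^nT[i])=0$ for $n<0$
and $i\leq1$. This gives \eqref{eq:positive}, and together with
\eqref{eq:dual} it gives $\Hom(T,F^nT[1])=0$ for all $n$.

Write $T_i=F^{h_i}E_i$ with $E_i$ a sheaf. By \eqref{eq:positive}, the
$E_i$ are pairwise non-isomorphic. Their sum $E$ has no
self-extensions, so it is a tilting sheaf by Theorem
\ref{thm:coh}\eqref{it:count}. The functor $\tau^2=\nu F^{-1}$
preserves $\UU(T)$ by Theorem \ref{thm:general}\eqref{it:IO}, and
therefore permutes the $E_i$.

Conversely, let $T=E^h$ be as in the statement, with summands
$T_i=F^{h_i}E_i$. By \eqref{eq:functors}, the category
$\UU:=\UU(T)=\UU(E)$ is stable under $\nu$ and $[2]$. The space
$\Hom(E,F^nE[1])$ can only be non-zero for $n=0$ or $n=-1$, where it
equals $\Ext^1(E,E)$ or its dual. Thus
\begin{equation}\label{eq:odd}
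\Hom(\UU,\UU[i])=0\quad\text{for all odd }i.
\end{equation}
Put $\NN:=\add\{F^nT\mid n<0\}$, so that $\Hom(T,\NN)=0$. For each $j$
we have $\nu^{-1}T_j\cong F^nT_i$ for some $i$ and $n$. Since
$\Hom(\nu^{-1}T_j,T_j)\neq0$, condition \eqref{eq:positive} forces
$n\leq0$. Hence $T[-2]\cong F^{-1}\nu^{-1}T$ lies in $\NN$, and so
$\NN[-2]\subseteq\NN$. For $k\geq1$ and $n\geq0$ it follows that
\[
\Hom(T,T[-2k])=0,\qquad
\Hom(T,F^nT[2k])\cong D\Hom(T,F^{-n-1}T[2-2k])=0.
\]
The case $n=0$, together with \eqref{eq:odd} and Theorem
\ref{thm:coh}\eqref{it:count}, shows that $T$ is a tilting complex.
Put $\Lambda=\End(T)$. The case $n=1$ and \eqref{eq:odd} show that
$\Ext^i_\Lambda(D\Lambda,\Lambda)\cong\Hom(T,FT[i-2])$ vanishes for
$i\geq3$. As the global dimension of $\Lambda$ is finite, it is at
most 2, and Theorem \ref{thm:general}\eqref{it:IO} applies.
\end{proof}

Stability under $\tau^2$ restricts the weights and the torsion
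summands.

\begin{lemma}\label{lem:torsion}
Let $E$ be a basic $\tau^2$-stable tilting sheaf. Then $\XX$ has one
of the types in Table \ref{tab:words}. If $E$ has summands at a point
of $\XX$, then this point has even weight, and these summands form one
$\tau^2$-orbit of simple sheaves.
\end{lemma}

\begin{proof}
We have $\rk E>0$ and $\deg\tau^2E=\deg E$, so $\XX$ is tubular by
Theorem \ref{thm:coh}\eqref{it:degree}. For every non-zero sheaf $M$
we have $\Ext^1(M,\tau M)\neq0$, so $M$ and $\tau M$ are never both
summands of $E$. This excludes type $(3,3,3)$, where $\tau=\tau^4$.

Let $S$ be an indecomposable torsion summand of $E$. Its radical is a
quotient of $\tau S$, whereas
$\Hom(\tau S,S)\cong D\Ext^1(S,\tau^2S)=0$. Hence $S$ is simple. The
simple summands at a given point are stable under $\tau^2$ and include
no two neighbours in the $\tau$-orbit. The claim follows.
\end{proof}

The next result is the key step. Recall from Table \ref{tab:words}
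that $s=2$ in type $(2,2,2,2)$ and $s=1$ otherwise.

\begin{proposition}\label{prop:key}
Let $T=E^h$ be as in Proposition \ref{prop:heights}. After replacing
$T$ by its image under an autoequivalence of $\DD$, the sheaf $E$ has
simple summands at $s$ distinct points of weight 2.
\end{proposition}

\begin{proof}
We claim that $E$ has $s$ distinct indecomposable summands which have
the same slope and are fixed by $\tau^2$.

In type $(2,4,4)$, the functor $\tau^2$ permutes 9 summands and its
square is the identity. In type $(2,3,6)$, it permutes 10 summands and
its cube is the identity. In both cases there is a fixed summand.

In type $(2,2,2,2)$, all six summands are fixed. Let $M$ and $N$ be
two of them, with $M$ of smaller slope than $N$. Then
$\langle N,M\rangle=0$ by Theorem \ref{thm:tubular}\eqref{it:slope},
and so $\langle\tau M,N\rangle=-\langle N,\tau^2M\rangle=0$. By
Theorem \ref{thm:tubular}\eqref{it:RR},
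\[
0<\rk M\deg N-\deg M\rk N=\langle M,N\rangle
=2-\langle[M]-[N],[M]-[N]\rangle\leq2.
\]
Thus the vectors $(\rk,\deg)$ of $M$ and $N$ are linearly independent
modulo 3. Since $\mathbb{F}_3^2$ contains only four lines, the six
summands have at most four different slopes. This proves the claim.

By Theorem \ref{thm:tubular}\eqref{it:move}, some autoequivalence
$\Phi$ takes the $s$ summands to torsion sheaves. These lie in
$\UU(\Phi T)$, so they are summands of the tilting sheaf which
Proposition \ref{prop:heights} attaches to $\Phi T$. By Lemma
\ref{lem:torsion}, they are simple and lie at points of even weight.
As they are fixed by $\tau^2$, these points have weight 2. By the same
lemma, a point of weight 2 carries at most one summand.
\end{proof}

We now list the sheaves $E$ of this kind, using the coordinates
\eqref{eq:R}. Let $P_i$ be the simple quotient of $\OO(i\vx)$ at the
point $x=0$, let $P'_j$ be that of $\OO(j\vy)$ at $y=0$, and let $S_k$
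be that of $\OO$ at $z_k=0$. Here $i\in\ZZ/a$ and $j\in\ZZ/b$, and we
have $\tau P_i=P_{i-1}$ and $\tau P'_j=P'_{j-1}$.

Given a word $w$ from the relevant row of Table \ref{tab:words}, read
its letters as the steps
\[
\wo{x}=(1,0),\qquad\wo{X}=(2,0),\qquad
\wo{y}=(0,-1),\qquad\wo{Y}=(0,-2).
\]
The steps of $w$ add up to $(a/m,-b/m)$. Let $V_w\subset\ZZ^2$ be the
set of vertices of the two-sided infinite path $\cdots www\cdots$, in
which one copy of $w$ starts at the origin. We define $E_w$ as the
direct sum of
\begin{itemize}
\item the line bundles $\OO(v)$, for $v\in V_w$ modulo $(a,-b)$,
\item the sheaves $S_1,\dots,S_s$,
\item the $P_i$ with $i$ even if $\wo{X}$ occurs in $w$, and the
  $P'_j$ with $j$ even if $\wo{Y}$ occurs in $w$.
\end{itemize}

\begin{proposition}\label{prop:paths}
Each $E_w$ is a basic $\tau^2$-stable tilting sheaf. Conversely, let
$E$ be a basic $\tau^2$-stable tilting sheaf with simple summands at
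$s$ distinct points of weight 2. Then, for a suitable labelling of the
exceptional points, $E$ is a twist of some $E_w$.
\end{proposition}

\begin{proof}
We begin with the converse. Label the $s$ points as $z_k=0$. If $a=b$
and exactly one of the two other exceptional points carries summands
of $E$, label that one as $x=0$. Put $\ell=2$ if $E$ has summands at
$x=0$, and $\ell=1$ otherwise. Define $\ell'$ likewise for $y=0$. By
Lemma \ref{lem:torsion}, after a twist the torsion summands of $E$ are
the $S_k$, the $P_i$ with $i$ even if $\ell=2$, and the $P'_j$ with
$j$ even if $\ell'=2$.

The other summands are vector bundles perpendicular to
$S_1,\dots,S_s$. By Theorem \ref{thm:coh}\eqref{it:perp}, applied $s$
times, they are indecomposable bundles over a weighted projective line
whose only weights greater than 1 are $a$ and $b$. By Theorem
\ref{thm:coh}\eqref{it:split}, they are line bundles. Their number is
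\[
n:=(a+b+s)-s-(a-a/\ell)-(b-b/\ell')=a/\ell+b/\ell'.
\]
For a line bundle $L$ and a simple sheaf $S$ we have $\Ext^1(L,S)=0$
and $\Ext^1(S,L)\cong D\Hom(L,\tau S)$. By Theorem
\ref{thm:coh}\eqref{it:lines}, a line bundle therefore has no
extensions with the torsion part of $E$ if and only if it is $\OO(v)$
for some $v\in\ell\ZZ\times\ell'\ZZ$.

Let $V\subset\ell\ZZ\times\ell'\ZZ$ be the set of all $v$ such that
$\OO(v)$ is a summand of $E$. It consists of $n$ orbits under
translation by $(a,-b)$. By \eqref{eq:ext}, the absence of extensions
between these line bundles means that
\begin{equation}\label{eq:antichain}
\text{no difference of two points of $V$ has both coordinates positive.}
\end{equation}
Consequently the map $\varphi\colon V\to\ZZ$,
$(i,j)\mapsto i/\ell-j/\ell'$, is injective. Translation by $(a,-b)$
increases $\varphi$ by $n$, and $V$ has $n$ orbits, so $\varphi$ is
bijective. If $\varphi(v')=\varphi(v)+1$, then
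$v'-v=(r\ell,(r-1)\ell')$ for some integer $r$, and
\eqref{eq:antichain} forces $r\in\{0,1\}$. Thus $V$ is the vertex set
of a path with steps $(\ell,0)$ and $(0,-\ell')$.

By \eqref{eq:omega} and $\tau^2$-stability, this path is invariant
under translation by $(a/m,-b/m)$. This vector is $(2,-2)$ in the
first two rows of the table and $(1,-2)$ in the last. Up to cyclic
rotation, the words with these sums are
\[
\wo{xxyy},\ \wo{xyxy},\ \wo{Xyy},\ \wo{xxY},\ \wo{XY}
\qquad\text{and}\qquad\wo{xyy},\ \wo{xY},
\]
and our labelling excludes $\wo{xxY}$. A twist moves the start of the
word to the origin. It preserves the torsion summands, since
$V\subset\ell\ZZ\times\ell'\ZZ$. We obtain $E_w$.

For the first claim, let $\ell$ and $\ell'$ be the lengths of the
horizontal and vertical steps of $w$. The set $V_w$ lies in
$\ell\ZZ\times\ell'\ZZ$. It satisfies \eqref{eq:antichain} because the
path only moves right and down. No two simple summands of $E_w$ are
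related by $\tau$. By the above, $E_w$ has no self-extensions and has
$a+b+s$ summands, so it is a tilting sheaf. It is $\tau^2$-stable by
construction.
\end{proof}

Let $C_0$ be the cut of $(Q_w,W_w)$ formed by the arrows which start
at a hub or at an ear vertex.

\begin{proposition}\label{prop:QP}
There is an isomorphism of graded algebras
$\Pi(E_w)\cong\Jac(Q_w,W_w)$, where the grading on the right is
$d_{C_0}$. The line bundles correspond to the vertices of the rim, the
$S_k$ to the hubs, and the remaining simple summands to the ear
vertices.
\end{proposition}

\begin{proof}
Let $L$ be the sum of the line bundles in $E_w$ and put $H=\End(L)$.
A step $\wo{x}$ or $\wo{X}$ gives a morphism $x$ or $x^2$ in the
direction of the path. A step $\wo{y}$ or $\wo{Y}$ gives a morphism
$y$ or $y^2$ in the opposite direction. By \eqref{eq:hom} and
\eqref{eq:antichain}, $H$ has a basis consisting of powers of $x$
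along horizontal segments and powers of $y$ along vertical segments.
Hence $H$ is the path algebra of the rim. The projective $H$-module
$H_v=\Hom(L,\OO(v))$ has as a basis the paths ending at $v$.

The simple summands $S$ of $E_w$ have no morphisms to $L$ or to each
other. So $\End(E_w)$ is obtained from the hereditary algebra $H$ by
one-point extensions with the modules $\Hom(L,S)$. It thus has global
dimension at most 2, and its presentation is read off from the minimal
projective resolutions
\[
0\to H^1\to H^0\to\Hom(L,S)\to0.
\]
Namely, each summand $H_v$ of $H^0$ gives an arrow $v\to S$, and each
summand $H_u$ of $H^1$ gives a minimal relation from $u$ to $S$. We
compute these resolutions.

\emph{Ears.} Let $S=P_i$. Exactly one rim arrow $\alpha\colon u\to v$
labelled $\wo{X}$ has a head whose first coordinate is $i$ modulo $a$,
and this matches the summands $P_i$ with the arrows labelled $\wo{X}$.
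The module $\Hom(L,S)$ is one-dimensional on the vertical segment of
the path whose top is $v$, and zero elsewhere. On it, $y$ acts
bijectively and $x$ acts by zero. The resolution is therefore
\[
0\to H_u\xrightarrow{\ \alpha\ }H_v\to\Hom(L,S)\to0.
\]
We get one arrow $f\colon v\to S$ and one relation $f\alpha=0$. The
same holds for $S=P'_j$, with the roles of $x$ and $y$ exchanged.

\emph{Hubs.} Let $S=S_k$. All the spaces $\Hom(\OO(v),S)$ with
$v\in\ZZ^2$ are one-dimensional, and $x$ and $y$ induce commuting
bijections between them. So we can choose generators $f_v$, indexed by
$v\in\ZZ^2$, with
\[
f_{v+(1,0)}\,x=f_v=f_{v+(0,1)}\,y.
\]
Since $z_k^2=x^a-\lambda_ky^b$ annihilates $S$, we have
\[
f_{(0,0)}=f_{(a,0)}\,x^a=\lambda_kf_{(a,0)}\,y^b=\lambda_kf_{(a,-b)}.
\]
The maps $f_v$, for the sinks $v$ on the path between $(0,0)$ and
$(a,-b)$, define a projective cover $\bigoplus_vH_v\to\Hom(L,S)$. The
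module $\bigoplus_vH_v$ has dimension 2 at each source of the rim and
dimension 1 at the other vertices. The kernel is thus
$\bigoplus_uH_u$, where $u$ ranges over the sources.

We get an arrow to $S$ from every sink, and a relation from every
source $u$. Let $\rho\colon u\to v$ be the clockwise run and
$\rho'\colon u\to v'$ the counter-clockwise run starting at $u$. The
relation is $f_v\rho-f_{v'}\rho'$, except when $u$ is the origin. In
that case $\rho'$ is the last run and the relation is
$f_v\rho-\lambda_kf_{v'}\rho'$.

Finally, $\Pi(E_w)$ is finite dimensional, being concentrated in
degrees 0 and 1. Applied to the presentation just found, Theorem
\ref{thm:general}\eqref{it:keller} yields exactly $Q_w$, $W_w$ and
$C_0$.
\end{proof}

It remains to let $h$ vary.

\begin{theorem}\label{thm:main}
Let $\XX$ be a weighted projective line. A basic
2-representation-finite algebra derived equivalent to $\coh\XX$ exists
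if and only if $\XX$ has one of the types in Table \ref{tab:words}. In
that case these algebras are, up to isomorphism, the
$\Jac(Q_w,W_w)_C$, where $w$ is a word in the row of $\XX$ and $C$ is
a cut. In type $(2,2,2,2)$, the parameter $\lambda$ ranges over the
cross-ratios of the four exceptional points. The algebra determines
the tilting complex up to an autoequivalence of $\DD$.
\end{theorem}

\begin{proof}
The last claim holds for all tilting complexes, as recalled in
Section~2. By Lemma \ref{lem:torsion} and Propositions
\ref{prop:heights}, \ref{prop:key} and \ref{prop:paths}, the type of
$\XX$ must be in the table, and the algebras in question are precisely
the $\End(E_w^h)$ for which $E_w^h$ satisfies \eqref{eq:positive}.

Let $E_i$ be the summand of $E_w$ at the vertex $i$ of $Q_w$. We have
\[
\Hom(F^{h_i}E_i,F^nF^{h_j}E_j)\cong\Hom(E_i,F^{n+h_j-h_i}E_j).
\]
By Proposition \ref{prop:QP}, $\Pi(E_w^h)$ is therefore the algebra
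$\Jac(Q_w,W_w)$ with the grading
\[
d_h(\gamma):=d_{C_0}(\gamma)+h_i-h_j
\qquad\text{for an arrow }\gamma\colon i\to j.
\]
Condition \eqref{eq:positive} says that this algebra vanishes in
negative degrees, that is, that $d_h\geq0$ on all arrows. Every cycle
of $W_w$ has degree 1 for $d_h$, and every arrow lies on such a cycle.
So \eqref{eq:positive} holds if and only if $d_h=d_C$ for a cut $C$.
In this case $\End(E_w^h)$ is the part of degree zero, which is
$\Jac(Q_w,W_w)_C$.

We check that every cut $C$ arises from some $h$. The function
$g=d_C-d_{C_0}$ sums to zero along every cycle of $W_w$. The rim
together with the $k$-th hub and its spokes is a connected plane graph
whose bounded faces are the cycles $c_{k,\rho}$. On this graph we can
therefore write $g(\gamma)=h_i-h_j$ for a function $h$ on the
vertices. If $s=2$, the two functions differ by a constant on the rim,
so we may assume that they agree there. Since $g$ sums to zero along
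each $c_\alpha$, the function $h$ extends to the ear vertices. Then
$d_h=d_C$.
\end{proof}

This proves Theorem \ref{intro:main}. The other two classifications
are now short.

\begin{theorem}\label{thm:stable}
A basic tilting complex $T\in\DD$ is $\tau^2$-stable if and only if
$\End(T)\cong\Jac(Q_w,W_w)_C$ for some word $w$ and some cut $C$ with
$\sigma C=C$.
\end{theorem}

\begin{proof}
Put $\Lambda=\End(T)$. If $T$ is $\tau^2$-stable, then
$\nu T\cong FT$, and
\[
\Ext^i_\Lambda(D\Lambda,\Lambda)\cong\Hom(\tau T[1],T[i])
\cong D\Hom(T,\tau^2T[2-i])
\]
vanishes for $i\neq2$. Hence $\Lambda$ is 2-representation-finite by
Theorem \ref{thm:general}\eqref{it:IO}. Moreover, $\tau^2$-stability
of $T$ depends only on $\Lambda$. So it suffices to consider
$T=E_w^h$ with $d_h=d_C$, and to show that $T$ is $\tau^2$-stable if
and only if $\sigma C=C$.

By \eqref{eq:omega}, we have $\tau^2E_i\cong E_{\sigma i}$. Thus $T$
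is $\tau^2$-stable if and only if $h\sigma=h$. Since
$\sigma C_0=C_0$, we have $\sigma C=C$ if and only if $h\sigma-h$ is
constant. Such a constant is zero, as one sees by summing over all
vertices.
\end{proof}

\begin{theorem}\label{thm:cluster}
The basic selfinjective cluster-tilted algebras of canonical type are,
up to isomorphism, the algebras $\Jac(Q_w,W_w)$.
\end{theorem}

\begin{proof}
The cluster-tilting objects of the cluster category $\DD/F$ are the
tilting sheaves $E$ \cite{BKL}, and the endomorphism algebra of $E$ in
this category is $\Pi(E)$. For basic $E$, it is selfinjective if and
only if $E[2]\cong E$ in $\DD/F$ \cite[Prop.~4.4]{HI}, which means
that $\tau^2E\cong E$. Such a sheaf satisfies \eqref{eq:positive}, so
by Propositions \ref{prop:key} and \ref{prop:paths} an autoequivalence
takes it to some $E_w^h$. Now apply Proposition \ref{prop:QP}.
Conversely, each $E_w$ is $\tau^2$-stable.
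\end{proof}

\begin{remark}\label{rem:count}
The cuts are easy to write out. For $s=1$, first choose a set of
spokes of which no two are neighbours. Next choose one arrow in each
run which has no chosen spoke at either end. Finally, for each ear
whose rim arrow was not chosen, choose one of its two other arrows.
For $s=2$, choose spokes at each of the two hubs, in such a way that
the two sets touch the same runs, and continue as before.

For $s=1$, two cuts give isomorphic algebras if and only if they are
related by an isomorphism of quivers. Indeed, $\End(T)$ determines the
graded algebra $\Pi(T)$, and hence the pair $(Q_w,C)$. Conversely, the
six quivers in Figure \ref{fig:wheels} are pairwise non-isomorphic,
and their automorphisms are rotations and reflections. These permute
the faces, so they preserve $W_w$ up to rescaling arrows. Burnside's
formula gives the following numbers.
\[
\begin{array}{l|cccc|cc}
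w^m&(\wo{xxyy})^2&(\wo{xyxy})^2&(\wo{Xyy})^2&(\wo{XY})^2&
(\wo{xyy})^3&(\wo{xY})^3\\ \hline
\text{cuts}&34&47&28&49&52&65\\
\text{automorphisms}&4&8&2&4&3&3\\
\text{algebras}&15&14&17&21&20&25
\end{array}
\]
The totals are 67 for type $(2,4,4)$ and 45 for type $(2,3,6)$. These
counts play no part in the proofs above.
\end{remark}

\end{document}
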